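\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{\bf\Large A short proof of a rainbow Corr\'{a}di--Hajnal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deng--Hou--Hu--Liu~[arXiv:2510.04018] determined the anti-Ramsey number of $t+2$ vertex-disjoint triangles for large $n$ and $t\le\frac{2n-6}{9}-2$ by the stability method. We give a short proof of their theorem, valid in the slightly larger range $t\le\frac{2n-14}{9}$. It assumes only Mantel's Theorem and the bound $\ex(n,C_4)=O(n^{3/2})$. On the way, we determine the Tur\'{a}n number of $k+1$ vertex-disjoint triangles for every $n\ge 4k+3$ by a direct induction.
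\end{abstract}

\noindent\textit{Keywords:} anti-Ramsey number, Tur\'{a}n number, vertex-disjoint triangles

\section{Introduction}\label{SEC:Introduction}
\subsection{Definitions and main result}
We write $|G|$ for the number of edges of a graph $G$, and $tF$ for the union of $t$ vertex-disjoint copies of $F$. A subgraph of an edge-colored graph is \emph{rainbow} if no color appears on it twice. The \emph{anti-Ramsey number} $\ar(n,F)$, which goes back to Erd\H{o}s--Simonovits--S\'{o}s~\cite{ESS75}, is the least $N$ for which every edge-coloring of $K_n$ with exactly $N$ colors has a rainbow copy of $F$. The \emph{Tur\'{a}n number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph with no copy of $F$. Put
\begin{align*}
e_1(n,t)&\coloneqq\binom t2+t(n-t)+\left\lfloor\frac{(n-t)^2}{4}\right\rfloor
=\left\lfloor\frac{(n+t)^2}{4}\right\rfloor-\binom{t+1}{2},\\
e_2(n,t)&\coloneqq\binom{2t+1}{2}+\left\lfloor\frac{n^2}{4}\right\rfloor .
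\end{align*}

The identity $\ar(n,(t+2)K_3)=e_1(n,t)+2$ was proved by Yuan--Zhang~\cite{YZ19} for fixed $t$ and large $n$. It was extended by Wu--Zhang--Li--Xiao~\cite{WZLX23} to $t\le(1+o(1))\sqrt{n/2}$, by Deng--Hou--Liu--Yang~\cite{DHLY25} to $t\le\delta n$ for a small $\delta>0$, and by Lu--Luo--Ma~\cite{LLM25} to $t\le\frac{n-57}{15}$. Deng--Hou--Hu--Liu~\cite{DHHL25} and Liu--Ning--Tian~\cite{LNT25} conjectured that for large $n$ it persists until $t\approx\frac{2n}{9}$, where $e_2$ overtakes $e_1$. The main theorem of~\cite{DHHL25} establishes it for large $n$ and $1\le t\le\frac{2n-6}{9}-2=\frac{2n-24}{9}$.

The proof in~\cite{DHHL25} starts from the six-part decomposition of Allen--B\"{o}ttcher--Hladk\'{y}--Piguet~\cite{ABHP15} and the edge estimates for it. From these it derives a stability theorem, finds a large rainbow complete tripartite graph, and reduces the problem to~\cite{DHLY25}. We give a proof that needs none of these steps. The following statement contains the main theorem of~\cite{DHHL25}.

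\begin{theorem}\label{THM:main}
There is a constant $N_0$ such that, for all integers $n\ge N_0$ and $0\le t\le\frac{2n-14}{9}$,
\[
\ar(n,(t+2)K_3)=e_1(n,t)+2 .
\]
\end{theorem}

We deduce Theorem~\ref{THM:main} from the corresponding Tur\'{a}n result, which we also prove in full.

\begin{theorem}\label{THM:Turan}
For all integers $k\ge0$ and $n\ge4k+3$,
\[
\ex(n,(k+1)K_3)=\max\{e_1(n,k),\,e_2(n,k)\}.
\]
If $2n\ge9k+6$, then the maximum equals $e_1(n,k)$.
\end{theorem}

For large $n$, Theorem~\ref{THM:Turan} is part of the density Corr\'{a}di--Hajnal Theorem of~\cite{ABHP15}, which extends work of Erd\H{o}s~\cite{Erd62} and Moon~\cite{Moo68}. The proof given here needs no largeness assumption.

Several of our ingredients are borrowed. Lemma~\ref{LEM:tiling}~\ref{itm:two-edges} is a standard count for disjoint triangles (see e.g.~\cite{WZLX23}). Choosing a tiling whose uncovered part is extremal is a familiar device, used in~\cite{ABHP15,WZLX23}, and so is induction by deleting a vertex or a triangle, used in~\cite{WZLX23}. The idea of looking at the color on a diagonal of an uncovered $4$-cycle comes from~\cite[Section~4]{DHHL25}. The idea of discarding the representative edge of one color and bounding what remains appears in~\cite{LLM25,LLM26}. The simplification comes from two further points. The first is a bound on the number of non-edges that holds for all $n\ge3k+2$, so that both kinds of deletion are always available. The second is a comparison of two uncovered $4$-cycles, which replaces the stability analysis.

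\subsection{Extremal constructions}\label{SUBSEC:constructions}
Let $E_1(n,t)$ be the join of $K_t$ with a balanced complete bipartite graph on $n-t$ vertices. For $n\ge4t+3$, let $E_2(n,t)$ be a balanced complete bipartite graph on $n$ vertices with a copy of $K_{2t+1}$ added inside one part. Then $|E_i(n,t)|=e_i(n,t)$. Each triangle of $E_1(n,t)$ meets the $K_t$, and each triangle of $E_2(n,t)$ has at least two vertices in the $K_{2t+1}$. So both graphs are $(t+1)K_3$-free, which gives the lower bound in Theorem~\ref{THM:Turan}.

Now give distinct colors to the edges of $E_1(n,t)$, and one further color to all other edges of $K_n$. A rainbow copy of $(t+2)K_3$ would use the last color at most once, so $t+1$ of its triangles would lie in $E_1(n,t)$. This is impossible. Since merging colors creates no rainbow subgraph, the lower bound in Theorem~\ref{THM:main} follows.

\subsection{Setup}
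Let $G$ be an $n$-vertex graph. We denote the degree of a vertex $v$ by $d(v)$, its number of neighbors in a set $R$ by $d_R(v)$, and its number of non-neighbors by $\bar d(v)\coloneqq n-1-d(v)$. For a vertex set $S$, put $d(S)\coloneqq\sum_{v\in S}d(v)$ and $\bar d(S)\coloneqq\sum_{v\in S}\bar d(v)$. The number of edges between disjoint sets $S$ and $S'$ is $e(S,S')$. Triangles are identified with their vertex sets.

A \emph{tiling} $\mathcal T$ is a family of vertex-disjoint triangles in $G$, and $R$ always denotes the set of vertices that it leaves uncovered. We call $\mathcal T$ \emph{optimal} if $|\mathcal T|$ is as large as possible and, subject to this, $|G[R]|$ is as large as possible. In that case $G[R]$ is triangle-free.

\medskip
\noindent\textbf{Organization of the paper}: Section~\ref{SEC:prelim} contains one lemma on optimal tilings and one numerical fact. Theorem~\ref{THM:Turan} is proved in Section~\ref{SEC:Turan}, and Theorem~\ref{THM:main} in Section~\ref{SEC:main}.

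\section{Preliminaries}\label{SEC:prelim}
The only results that we use without proof are Mantel's Theorem~\cite{Man07}, $\ex(n,K_3)=\lfloor n^2/4\rfloor$, and the K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n bound~\cite{KST54}, $\ex(n,C_4)=O(n^{3/2})$.

\begin{lemma}\label{LEM:tiling}
Let $\mathcal T$ be an optimal tiling of an $n$-vertex graph $G$, and let $k=|\mathcal T|$.
\begin{enumerate}[label=(\alph*)]
\item\label{itm:two-edges} Let $W$ be the vertex set of two disjoint edges of $G[R]$. Then $\sum_{w\in W}d_R(w)\le2|R|$, and $e(W,T)\le8$ for every $T\in\mathcal T$. Consequently, $d(W)\le2(n+k)$.
\item\label{itm:swap} If $u\in R$ is adjacent to all three vertices of $T\in\mathcal T$, then $d_R(x)\le d_R(u)+1$ for every $x\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{itm:two-edges} The ends of an edge of $G[R]$ have no common neighbor in $R$, which gives the first bound. Call the two edges $f$ and $f'$, and suppose that $e(W,T)\ge9$. We may assume that $e(f,T)\ge5$.

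If $e(f,T)=5$, then the ends of $f$ have two common neighbors in $T$. As $e(f',T)\ge4$, the ends of $f'$ have at least one, so $f$ and $f'$ extend to disjoint triangles. If $e(f,T)=6$, then $e(f',T)\ge3$, so some end of $f'$ forms a triangle with two vertices of $T$. The third vertex of $T$ forms a triangle with $f$. In both cases $T$ can be replaced by two triangles, a contradiction. Hence $d(W)\le2(n-3k)+8k=2(n+k)$.

\ref{itm:swap} Replacing $x$ by $u$ in $T$ gives a tiling of the same size, and changes the number of edges on the uncovered vertices by $d_R(x)-1-d_R(u)$. By optimality this is at most $0$.
\end{proof}

Write $x_+\coloneqq\max\{x,0\}$. For integers $k,s\ge0$, define
\[
\alpha(k,s)\coloneqq(2k+1)s+\left\lfloor\frac{(s-2k-1)^2}{4}\right\rfloor,\qquad
\beta(k,s)\coloneqq(2k+1)s+\left\lfloor\frac{\left((s-k-1)_+\right)^2}{4}\right\rfloor,
\]
and let $\mu(k,s)\coloneqq\min\{\alpha(k,s),\beta(k,s)\}$. With $n=3k+2+s$, the identity $4ab+(a-b)^2=(a+b)^2$ gives
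\begin{align}
\alpha(k,s)&=\left\lfloor\frac{(n-k-1)^2}{4}\right\rfloor=\binom n2-e_1(n,k),\label{EQ:alpha}\\
\beta(k,s)&=\left\lfloor\frac{(n-1)^2}{4}\right\rfloor-k(2k+1)=\binom n2-e_2(n,k)\qquad\text{if } s\ge k+1.\label{EQ:beta}
\end{align}

\begin{fact}\label{FACT:mu}
Let $k,s\ge1$ and $n=3k+2+s$. Then
\begin{enumerate}[label=(\roman*)]
\item\label{itm:vertex} $\mu(k,s)-\mu(k,s-1)\le\max\left\{2k+1,\left\lfloor\frac{n-1}{2}\right\rfloor\right\}$;
\item\label{itm:triangle} $\mu(k,s)-\mu(k-1,s)$ is at most $2k+s$, and equals $2s$ if $s\le k$.
\end{enumerate}
\end{fact}

\begin{proof}
An increment of $\mu$ is at most the larger of the corresponding increments of $\alpha$ and $\beta$. Since $\lfloor m^2/4\rfloor-\lfloor(m-1)^2/4\rfloor=\lfloor m/2\rfloor$, we have
\begin{align*}
\alpha(k,s)-\alpha(k,s-1)&=\left\lfloor\tfrac{n-k-1}{2}\right\rfloor,\\
\beta(k,s)-\beta(k,s-1)&=2k+1+\left\lfloor\tfrac{(s-k-1)_+}{2}\right\rfloor=\max\left\{2k+1,\left\lfloor\tfrac{n-1}{2}\right\rfloor\right\}.
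\end{align*}
This proves~\ref{itm:vertex}. Next,
\[
\alpha(k,s)-\alpha(k-1,s)=2k+s\qquad\text{and}\qquad\beta(k,s)-\beta(k-1,s)\le2s .
\]
This gives the bound $2k+s$ when $s\le2k$. When $s>2k$, we have $0\le s-2k+1\le s-k$, so $\mu(k-1,s)=\alpha(k-1,s)$ and the same bound follows. Finally, if $s\le k$, then $\mu(k,s)=(2k+1)s$ and $\mu(k-1,s)=(2k-1)s$.
\end{proof}

\section{A Tur\'{a}n-type result}\label{SEC:Turan}
We prove Theorem~\ref{THM:Turan} in the following stronger form, whose range is closed under deleting a vertex or a triangle.

\begin{theorem}\label{THM:non-edges}
Let $k,s\ge0$ be integers. Every $(k+1)K_3$-free graph on $n=3k+2+s$ vertices has at least $\mu(k,s)$ non-edges.
\end{theorem}

\begin{proof}
We use induction on $n$. If $s=0$, then $\mu(k,s)=0$. If $k=0$, the statement follows from Mantel's Theorem and~\eqref{EQ:alpha}. So let $k,s\ge1$, and suppose that $G$ is a counterexample. Adding an edge increases the largest size of a tiling by at most one, so after adding edges we may assume that this size is exactly $k$. Fix an optimal tiling $\mathcal T$. Then $|R|=s+2$.

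For every vertex $v$, the graph $G-v$ has at least $\mu(k,s-1)$ non-edges by induction. For every triangle $T$ of $G$, the graph $G-T$ is $kK_3$-free, so it has at least $\mu(k-1,s)$ non-edges. As $G$ has fewer than $\mu(k,s)$ non-edges, Fact~\ref{FACT:mu} gives
\begin{align}
\bar d(v)&<\max\left\{2k+1,\left\lfloor\tfrac{n-1}{2}\right\rfloor\right\}&&\text{for every vertex } v,\label{EQ:vertex}\\
\bar d(T)&<2k+s&&\text{for every triangle } T,\label{EQ:triangle}\\
\bar d(T)&<2s&&\text{for every triangle } T,\text{ if } s\le k.\label{EQ:triangle-dense}
\end{align}
In particular, $\bar d(T)<3s$ for every triangle $T$, whether or not $s\le k$.

Call a vertex $u\in R$ \emph{good} if $d(u)\ge2k+2$ and $d(u)+d(v)>n$ for every vertex $v$.

\begin{claim}\label{CLAIM:good}
There are at least three good vertices.
\end{claim}

\begin{proof}
If $s\ge k+1$, then $n\ge4k+3$, and~\eqref{EQ:vertex} shows that all degrees are at least $\frac{n+1}{2}\ge2k+2$. So every vertex of $R$ is good.

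If $s\le k$, then~\eqref{EQ:vertex} shows that all degrees are at least $n-2k-1$, so it suffices to find three vertices of degree at least $2k+2$ in $R$. Fix $T\in\mathcal T$. By~\eqref{EQ:triangle-dense}, at most $s-1$ vertices of $R$ have two or more non-neighbors in $T$. So at least three vertices $u\in R$ have two or more neighbors in $T$. Each such $u$ lies in a triangle, so~\eqref{EQ:triangle-dense} gives $d(u)\ge n-2s\ge2k+2$.
\end{proof}

\begin{claim}\label{CLAIM:two-neighbors}
Every good vertex has at least two neighbors in $R$.
\end{claim}

\begin{proof}
Suppose that $u$ is good and $d_R(u)\le1$. Then $u$ has at least $2k+1$ neighbors outside $R$, so it is adjacent to all three vertices of some $T\in\mathcal T$. By Lemma~\ref{LEM:tiling}~\ref{itm:swap}, each vertex of $T$ has at most two neighbors in $R$. Hence $\bar d(T)\ge3(|R|-2)=3s$, a contradiction.
\end{proof}

Since $G[R]$ is triangle-free, Claim~\ref{CLAIM:good} provides two non-adjacent good vertices $u_1,u_2$. By Claim~\ref{CLAIM:two-neighbors}, there are disjoint edges $u_1v_1$ and $u_2v_2$ in $G[R]$. For $i=1,2$ we have $d(u_i)+d(v_i)>n$, so $u_iv_i$ lies in a triangle of $G$. By~\eqref{EQ:triangle},
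\[
d(u_i)+d(v_i)\ge2(n-1)-(2k+s-1)=n+k+1 .
\]
Adding these two inequalities contradicts Lemma~\ref{LEM:tiling}~\ref{itm:two-edges}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Turan}]
Let $s=n-3k-2\ge k+1$. The upper bound follows from Theorem~\ref{THM:non-edges}, \eqref{EQ:alpha} and~\eqref{EQ:beta}, and the lower bound is in Section~\ref{SUBSEC:constructions}. If $2n\ge9k+6$, then $2s\ge3k+2$, and so $|s-2k-1|\le s-k-1$. Thus $\alpha(k,s)\le\beta(k,s)$, that is, $e_1(n,k)\ge e_2(n,k)$.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}
It remains to prove the upper bound. Let $n$ be large and $0\le t\le\frac{2n-14}{9}$. All asymptotic estimates below are uniform in $t$. Since $2(n-4)\ge9t+6$, Theorem~\ref{THM:Turan} gives
\begin{align}\label{EQ:ex}
\ex(m,(t+1)K_3)=e_1(m,t)\ge e_2(m,t)\qquad\text{for all } m\ge n-4 .
\end{align}

Suppose that $\chi$ is an edge-coloring of $K_n$ with exactly $e_1(n,t)+2$ colors and no rainbow copy of $(t+2)K_3$. Let $H$ be a \emph{representative graph}, that is, a spanning subgraph with exactly one edge of each color. Degrees are now taken in $H$. Fix an optimal tiling $\mathcal T$ of $H$. The graph $H$ is $(t+2)K_3$-free, and it contains $(t+1)K_3$ by~\eqref{EQ:ex}. Hence $|\mathcal T|=t+1$ and $|R|=n-3t-3\ge n/3-3$.

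\begin{claim}\label{CLAIM:two-cycles}
The graph $H[R]$ contains two vertex-disjoint $4$-cycles.
\end{claim}

\begin{proof}
Otherwise, $H[R]$ becomes $C_4$-free after deleting at most four vertices, so $|H[R]|=O(n^{3/2})$. For $T\in\mathcal T$, let $S_T$ be the set of vertices of $R$ adjacent to all of $T$. By Lemma~\ref{LEM:tiling}~\ref{itm:swap}, every $u\in S_T$ has $d_R(u)\ge|S_T|-1$. Thus $|S_T|(|S_T|-1)\le2|H[R]|$, so $|S_T|=O(n^{3/4})$ and
\[
d(R)\le2|H[R]|+\sum_{T\in\mathcal T}\left(2|R|+|S_T|\right)=2(t+1)|R|+O(n^{7/4}).
\]
Let $U$ consist of $20$ vertices of $R$ with the smallest degrees. Then $d(U)\le40t+o(n)\le\frac{80}{9}n+o(n)$.

We apply Theorem~\ref{THM:Turan} to $H-U$ with $k=t+1$, which is allowed because $n-20\ge4(t+1)+3$. We have
\begin{align*}
e_1(n-20,t+1)&\le\left\lfloor\tfrac{(n+t-18)^2}{4}\right\rfloor-\tbinom{t+1}{2}=e_1(n,t)-9(n+t)+81,\\
e_2(n-20,t+1)&=e_2(n,t)-10n+4t+103 .
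\end{align*}
By~\eqref{EQ:ex} and $4t\le n$, both are at most $e_1(n,t)-9n+103$. Therefore
\[
|H|\le|H-U|+d(U)\le e_1(n,t)-\tfrac n9+o(n)<e_1(n,t),
\]
a contradiction.
\end{proof}

\begin{claim}\label{CLAIM:diagonal}
For every $4$-cycle $Q$ in $H$, there is an edge $f_Q$ of $H$ that lies in every copy of $(t+1)K_3$ in $H-V(Q)$.
\end{claim}

\begin{proof}
Write $Q=w_1w_2w_3w_4$, and let $f_Q$ be the edge of $H$ with color $\chi(w_1w_3)$. One of the paths $w_1w_2w_3$ and $w_1w_4w_3$ avoids $f_Q$, say the first. If a copy of $(t+1)K_3$ in $H-V(Q)$ avoided $f_Q$, then adding the triangle $w_1w_2w_3$ to it would give a rainbow copy of $(t+2)K_3$.
\end{proof}

Let $Q$ and $Q'$ be the $4$-cycles from Claim~\ref{CLAIM:two-cycles}, and put $W=V(Q)$. We use $Q'$ to show that few edges meet $Q$. By Claim~\ref{CLAIM:diagonal}, the edge $f_{Q'}$ lies in some triangle $T_0\in\mathcal T$. No edge $uv$ of $Q$ forms a triangle of $H$ with a vertex $x\in T_0$, since replacing $T_0$ by $uvx$ in $\mathcal T$ would give a copy of $(t+1)K_3$ in $H-V(Q')$ avoiding $f_{Q'}$. So each vertex of $T_0$ has at most two neighbors in $W$, and $e(W,T_0)\le6$. Applying Lemma~\ref{LEM:tiling}~\ref{itm:two-edges} to two opposite edges of $Q$, we obtain
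\[
d(W)\le2|R|+8t+6=2(n+t).
\]
The four edges of $Q$ are counted twice in $d(W)$. Hence the number of edges of $H$ meeting $W$ is at most
\[
2(n+t)-4=e_1(n,t)-e_1(n-4,t),
\]
and so $|H-W|\ge e_1(n-4,t)+2$. By~\eqref{EQ:ex}, the graph $H-W$ still contains $(t+1)K_3$ after any one edge is removed. This contradicts Claim~\ref{CLAIM:diagonal} for $Q$, and Theorem~\ref{THM:main} is proved. \qed

\section{Concluding remarks}\label{SEC:remark}
In the proof of the upper bound, the assumption that $n$ is large is needed only for Claim~\ref{CLAIM:two-cycles}.

The first interval in the conjecture of~\cite{DHHL25} ends at $t=\frac{2n-6}{9}$. For each large $n$, Theorem~\ref{THM:main} covers every integer in this interval with at most one exception, namely an integer $t$ with $\frac{2n-14}{9}<t\le\frac{2n-6}{9}$. We do not settle that value here. For it, $E_2(n-4,t)$ has more edges than $E_1(n-4,t)$, so~\eqref{EQ:ex} is not available in the last step.

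\begin{thebibliography}{WZLX23}

\bibitem[ABHP15]{ABHP15}
P.~Allen, J.~B\"{o}ttcher, J.~Hladk\'{y}, and D.~Piguet.
A density Corr\'{a}di--Hajnal theorem.
{\em Canad. J. Math.}, 67(4):721--758, 2015.

\bibitem[DHHL25]{DHHL25}
J.~Deng, J.~Hou, C.~Hu, and X.~Liu.
Toward a rainbow Corr\'{a}di--Hajnal Theorem I.
arXiv:2510.04018, 2025.

\bibitem[DHLY25]{DHLY25}
J.~Deng, J.~Hou, X.~Liu, and C.~Yang.
Tight bounds for rainbow partial $F$-tiling in edge-colored complete hypergraphs.
{\em J. Graph Theory}, 2025. arXiv:2406.14083.

\bibitem[Erd62]{Erd62}
P.~Erd\H{o}s.
\"{U}ber ein Extremalproblem in der Graphentheorie.
{\em Arch. Math.}, 13, 1962.

\bibitem[ESS75]{ESS75}
P.~Erd\H{o}s, M.~Simonovits, and V.~T. S\'{o}s.
Anti-Ramsey theorems.
In {\em Infinite and finite sets}, Colloq. Math. Soc. J\'{a}nos Bolyai 10, pages 633--643. North-Holland, 1975.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'{a}ri, V.~T. S\'{o}s, and P.~Tur\'{a}n.
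On a problem of K.~Zarankiewicz.
{\em Colloq. Math.}, 3:50--57, 1954.

\bibitem[LLM25]{LLM25}
H.~Lu, X.~Luo, and X.~Ma.
New bounds on the anti-Ramsey number of independent triangles.
arXiv:2506.07115, 2025.

\bibitem[LLM26]{LLM26}
H.~Lu, X.~Luo, and X.~Ma.
Anti-Ramsey number for independent cliques.
arXiv:2612.37521, 2026.

\bibitem[LNT25]{LNT25}
X.~Liu, B.~Ning, and Y.~Tian.
Two conjectures on vertex-disjoint rainbow triangles.
arXiv:2510.01880, 2025.

\bibitem[Man07]{Man07}
W.~Mantel.
Problem 28.
{\em Wiskundige Opgaven}, 10:60--61, 1907.

\bibitem[Moo68]{Moo68}
J.~W. Moon.
On independent complete subgraphs in a graph.
{\em Canad. J. Math.}, 20, 1968.

\bibitem[WZLX23]{WZLX23}
F.~Wu, S.~Zhang, B.~Li, and J.~Xiao.
Anti-Ramsey numbers for vertex-disjoint triangles.
{\em Discrete Math.}, 346(1):113123, 2023.

\bibitem[YZ19]{YZ19}
L.-T. Yuan and X.-D. Zhang.
Anti-Ramsey numbers of graphs with some decomposition family sequences.
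arXiv:1903.10319, 2019.

\end{thebibliography}
\end{document}
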